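\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}[1]{\mathcal{M}_{0,#1}}
\newcommand{\kf}{\mathbf{k}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bra}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\pen}{\operatorname{Pent}}
\newcommand{\ab}{\mathrm{ab}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{cor*}{Corollary}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{Fox derivatives and double shuffle relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof of Markarian's theorem that the regularized
double shuffle relations are equivalent to the homological pentagon equation,
and hence of Furusho's theorem that they follow from the pentagon equation.
The proof rests on one identity: up to an invertible factor, the defect of the
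double shuffle relations is a Fox derivative of the defect of the pentagon
equation. The identity holds in both the de Rham and the Betti realization,
and it needs no symmetry assumption.
\end{abstract}

\maketitle

\section*{Introduction}

The generating series of multiple zeta values satisfies two systems of
equations, each of which is expected to account for all relations among these
numbers. One is Drinfeld's pentagon equation \cite{Drin}, an identity in the
pro-unipotent fundamental group of $\M{5}$. The other consists of the
regularized double shuffle relations \cite{IKZ,Rac}, which are expressed by the
harmonic coproduct.

Deligne and Terasoma \cite{DT} proposed to deduce the second system from the
first by convolution of perverse sheaves. Furusho \cite{Fur11} proved the
implication using two-variable polylogarithms in the bar construction, and Carr
and Schneps \cite{CS} simplified the Lie algebra version of his argument. Other
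proofs go through the confluence relations \cite{HS,Fur22}, or compare the
harmonic coproduct with a Betti counterpart \cite{EF1,EF2}.

Markarian \cite[Theorem~5]{Mar} determined exactly how much of the pentagon
equation the double shuffle relations retain. For a symmetric series, they are
equivalent to the pentagon equation modulo $[K,K]$, where $K$ is the
intersection of the kernels of three forgetful maps. They are also equivalent
to the vanishing of a homology class, a condition he calls the homological
pentagon equation. His proof studies nearby and vanishing cycles of
convolutions; Hodge-theoretic sequels are \cite{MarH,MarP}. The Lie algebra
counterpart is treated in \cite{AHNRS}, where the joint kernel of formal
polylogarithms is computed, building on \cite{HR,Fur11}. That paper also records
the statement for groups, with a reference to Markarian and to
Enriquez--Furusho.

Here I prove Markarian's theorem by a direct calculation. It uses the standard
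description of the braid groups involved, the Leibniz rule and the
Poincar\'e--Birkhoff--Witt theorem. No sheaves, polylogarithms or comparison
isomorphisms are needed.

The tool is the space of Fox derivatives on the kernel of one forgetful map.
This kernel is a free normal subgroup, so the whole fundamental group acts on
the space by conjugation, and there are no relations to verify. The main point
is that one inner derivative splits into two summands, each fixed by three of
the five generators in the pentagon equation. The first summand makes the
action of one side of the equation evident, and the second does the same for
the other side. The result is an exact formula for the defect of the double
shuffle relations, regularizing factor included (Theorem~\ref{defect}). Both
directions of the equivalence follow from it (Theorem~\ref{main}).

Several ingredients are borrowed. The action on Fox derivatives is a form of
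the Long--Moody construction \cite{Long}. The idea that such an action produces
the harmonic coproduct is due to Deligne and Terasoma, and
Proposition~\ref{harmonic} is a variant of the matrix calculations in
\cite{DT}, \cite{EF1} and \cite[Theorem~3]{Mar}. The splitting of the inner
derivative was suggested by the splitting of a double series on which
\cite{Fur11} is based. Fox derivatives describe the series $f_Y$ already in
\cite[Section~6]{Mar}. Proposition~\ref{magnus} is a case of the Magnus
embedding \cite{Mag}, and Proposition~\ref{kernel} plays the role of the kernel
computation in \cite{AHNRS}. All these propositions are proved below.

Two conventions need care. In \cite{Mar}, loops and their infinitesimal
versions are used interchangeably. I keep them apart and prove the theorem for
both, each with its own harmonic coproduct. Also, the double shuffle relations
are normally imposed on series without linear terms, whereas a symmetric series
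may have such terms; they contribute one explicit factor.
Remarks~\ref{linear} and~\ref{mixed} show that both precautions are necessary.

Section~1 recalls the groups and defines the module of coefficients.
In Section~2, I construct the two Fox derivatives and show that they detect
$[K,K]$. Section~3 recovers the harmonic coproduct, and Section~4 proves the
main results. The appendix compares conventions and is not used in the proofs.

\subsection*{Notations}

The ground field $\kf$ has characteristic $0$. Algebras and tensor products are
completed, and linear maps are continuous. Ideals, their products and
commutator subgroups are closed. For a pro-unipotent group $H$, we write $U(H)$
for its completed group algebra, which is also the completed enveloping algebra
of its Lie algebra, and $\varepsilon$ for the augmentation.

Put $\Alg=\kf\bra{e_0,e_1}$ and $X_i=\exp e_i$. Then $\Alg=U(\Pi)$, where
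$\Pi=\pi_1^{un}(\M{4})$ is the free pro-unipotent group on $X_0,X_1$. The image
of $u\in\Alg$ under $X_i\mapsto g_i$ is written $u(g_0,g_1)$.

In the algebra $R=\Alg\otimes\Alg$, which has no zero divisors, we put
\[
a_i=e_i\otimes1,\qquad b_i=1\otimes e_i,\qquad
A_i=X_i\otimes1,\qquad B_i=1\otimes X_i .
\]

\section{Fundamental groups}

\subsection{Two realizations}

Throughout, $G$ is either of the following two versions of $\pi_1^{un}(\M{5})$.

In the \emph{de Rham realization}, the Lie algebra of $G$ has generators
$e_{ij}=e_{ji}$, $1\le i\ne j\le5$. The relations are $\sum_{j\ne i}e_{ij}=0$,
and $[e_{ij},e_{kl}]=0$ for distinct $i,j,k,l$. We put $X_{ij}=\exp e_{ij}$.
The relations give
\begin{equation}
e_{12}=e_{35}+e_{34}+e_{45},\qquad
e_{23}-e_{51}=e_{45}+e_{14},\qquad
[e_{35},e_{14}]=0 .
\label{relDR}
\end{equation}

In the \emph{Betti realization}, $G$ is the pro-unipotent completion of
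$\pi_1(\M{5})$, the pure braid group on four strands modulo its center. Label
the strands $3,4,5,1$ in this order, with the point $2$ at infinity. In terms of
Artin's generators, the standard loops are
\begin{gather*}
X_{34}=\sigma_1^2,\qquad X_{45}=\sigma_2^2,\qquad X_{51}=\sigma_3^2,\\
X_{12}=(\sigma_1\sigma_2)^3=\sigma_1^2\sigma_2\sigma_1^2\sigma_2,\qquad
X_{23}=(\sigma_2\sigma_3)^3=\sigma_2\sigma_3^2\sigma_2\sigma_3^2 .
\end{gather*}
As in the de Rham case, two of these five elements commute if their indices are
disjoint. Put $X_{35}=\sigma_2^{-1}\sigma_1^2\sigma_2$ and
$X_{14}=\sigma_2^{-1}\sigma_3^2\sigma_2$. Then $X_{12}=X_{34}X_{45}X_{35}$.
Since $X_{12}$ commutes with $X_{34}X_{45}$, and $\sigma_1$ with $\sigma_3$, we
get
\begin{equation}
X_{12}=X_{35}X_{34}X_{45},\qquad
X_{23}X_{51}^{-1}=X_{45}X_{14},\qquad
X_{35}X_{14}=X_{14}X_{35}.
\label{relB}
\end{equation}

\subsection{Forgetful maps}

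We recall some standard facts, valid in both realizations; see
\cite{FR,Drin,EF1}. Forgetting the $i$-th point gives a surjection
$p_i\colon G\to\Pi$. For $i=3,4,5$ we identify the targets with $\Pi$ so that
\begin{equation}
\begin{array}{c|ccccc}
 &X_{12}&X_{23}&X_{34}&X_{45}&X_{51}\\ \hline
p_5&X_1&X_0&X_1&1&1\\
p_3&X_1&1&1&X_1&X_0\\
p_4&X_1&X_0&1&1&X_0
\end{array}
\label{table}
\end{equation}
The kernel of $p_i$ is the pro-unipotent fundamental group of the fiber, and is
free of rank three. In particular, $F=\ker p_4$ is free on
$X_{34},X_{45},X_{14}$. By \eqref{relDR} or \eqref{relB}, it is also free on
\[
\alpha=X_{34},\qquad \beta=X_{45},\qquad h=X_{23}X_{51}^{-1}.
\]
We will use constantly that
\begin{equation}
\begin{gathered}
X_{12}\text{ commutes with }\alpha\text{ and }\beta,\\
X_{23}\text{ commutes with }\beta\text{ and }h,\\
X_{51}\text{ commutes with }\alpha\text{ and }h.
\end{gathered}
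\label{commute}
\end{equation}
Finally, put $K=\ker p_3\cap\ker p_4\cap\ker p_5\subset F$.

\subsection{Coefficients}

The homomorphism $g\mapsto p_5(g)\otimes p_3(g)$ extends to
$\pi\colon U(G)\to R$. By \eqref{table},
\begin{gather*}
\pi(X_{23})=A_0,\qquad \pi(X_{51})=B_0,\qquad \pi(X_{12})=A_1B_1,\\
\pi(\alpha)=A_1,\qquad \pi(\beta)=B_1,\qquad \pi(h)=A_0B_0^{-1},
\end{gather*}
and hence $\pi(X_{35})=1$.

Let $W$ be the subalgebra $\kf\oplus\Alg e_1$ of $\Alg$. We have
$\Alg=W\oplus\Alg e_0$, and we write $u\mapsto u_Y$ for the projection onto $W$.
Our coefficients lie in the left $R$-module
\[
V=R/(Ra_0+Rb_0)=W\otimes W .
\]
If $\one\in V$ is the class of $1$, then $(u\otimes u')\one=u_Y\otimes u'_Y$.
The subalgebra $W\otimes W\subset R$ acts on $V$ by left multiplication.

We let $U(G)$ act on $V$ through $\pi$. Then $X_{23}$, $X_{51}$ and $h$ fix
$\one$. The operator $\beta-1$ is injective, because it is multiplication by a
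nonzero element of $W\otimes W$.

\section{Fox derivatives}

\subsection{The conjugation action}

A \emph{Fox derivative} \cite{Fox} with values in $V$ is a linear map
$D\colon U(F)\to V$ such that
\[
D(uu')=D(u)\,\varepsilon(u')+u\,D(u').
\]
Let $Z$ be the space of these maps. The augmentation ideal of $U(F)$ is a free
left module on $\alpha-1$, $\beta-1$, $h-1$. So $D$ is determined by
$D(\alpha)$, $D(\beta)$, $D(h)$, and these values are arbitrary. For $x\in F$ we
have $D(x)=\frac{x-1}{\log x}D(\log x)$, where the fraction is an invertible
series in $\log x$. Thus, for $v\in V$,
\begin{equation}
D(x)=(x-1)v\quad\Longleftrightarrow\quad D(\log x)=(\log x)\,v .
\label{log}
\end{equation}
Each $v\in V$ defines the \emph{inner} derivative
$dv\colon u\mapsto(u-\varepsilon(u))v$.

Since $F$ is normal, $G$ acts on $Z$ by
\[
(gD)(u)=g\,D(g^{-1}ug).
\]
Truncating $V$ by degree presents $Z\cong V^3$ as an inverse limit of
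finite-dimensional algebraic representations of $G$. These are unipotent, so
the action extends to $U(G)$.

\begin{prop}
Let $D\in Z$, $u\in U(F)$ and $v\in V$.
\begin{enumerate}
\item[(a)] If $g$ is an element of $G$ commuting with $u$, or a series in such
elements, then $(gD)(u)=g\,D(u)$.
\item[(b)] We have $uD=\varepsilon(u)D+d(D(u))$.
\item[(c)] We have $g\,dv=d(gv)$ for $g\in G$.
\end{enumerate}
\label{rules}
\end{prop}

\begin{proof}
Parts (a) and (c) follow from the definition. For $x,x'\in F$, the Leibniz rule
and its consequence $xD(x^{-1})=-D(x)$ give
\[
(xD)(x')=xD(x^{-1}x'x)=D(x')+(x'-1)D(x).
\]
This is (b) for $u=x$. The general case follows by linearity and continuity.
\end{proof}

We refer to these statements as rules (a), (b) and (c).

\subsection{Splitting an inner derivative}

Define $\chi_\alpha,\chi_\beta\in Z$ by
\[
\begin{aligned}
\chi_\alpha(\alpha)&=(\alpha-1)\one,&\qquad
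\chi_\alpha(\beta)&=\chi_\alpha(h)=0,\\
\chi_\beta(\beta)&=(\beta-1)\one,&
\chi_\beta(\alpha)&=\chi_\beta(h)=0 .
\end{aligned}
\]

\begin{prop}
We have $\chi_\alpha+\chi_\beta=d\one$. The derivative $\chi_\alpha$ is fixed by
$X_{23}$, $X_{51}$ and $\beta$. The derivative $\chi_\beta$ is fixed by
$X_{23}$, $X_{51}$ and $\alpha$.
\label{split}
\end{prop}

\begin{proof}
The equality holds on $\alpha,\beta,h$, because $h\one=\one$. By rule (b),
$\beta$ and $h$ fix $\chi_\alpha$, and $\alpha$ fixes $\chi_\beta$. As
$X_{23}=X_{51}h$, the derivatives $X_{23}\chi_\alpha$ and $X_{51}\chi_\alpha$
are equal. By \eqref{commute} and rule (a), the former vanishes on $\beta$ and
$h$, while the latter sends $\alpha$ to
$X_{51}(\alpha-1)\one=(\alpha-1)\one$. So both are equal to $\chi_\alpha$.
By rule (c), $X_{23}$ and $X_{51}$ fix $d\one$, and hence also $\chi_\beta$.
\end{proof}

\subsection{The commutator subgroup}

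Let $\{i,j,l\}=\{3,4,5\}$. Denote by $I_i$ the augmentation ideal of
$U(\ker p_i)$, and by $J_i$ the kernel of the map $U(\ker p_i)\to R$ induced by
$g\mapsto p_j(g)\otimes p_l(g)$. If $\xi_1,\xi_2,\xi_3$ is a basis of the free
left module $I_i$, then $\sum u_s\xi_s$ lies in $J_iI_i$ exactly when all $u_s$
map to zero in $R$.

\begin{prop}
An element $x\in K$ lies in $[K,K]$ if and only if $x-1\in J_iI_i$.
\label{magnus}
\end{prop}

\begin{proof}
A permutation of the points $3,4,5$ induces an automorphism of $G$ that permutes
the three kernels accordingly and preserves $K$. So we may take $i=4$. Grade
$U(F)$ by giving degree one to $\log\alpha$, $\log\beta$, $\log h$. Their images
under $\pi$ are $a_1$, $b_1$, $a_0-b_0$. Hence the Lie algebra $\mathfrak k$ of
$K$, which is the kernel of $\pi$ on the Lie algebra of $F$, is graded.

Choose an ordered homogeneous basis of a complement to $\mathfrak k$, and let
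$C$ be the closed span of the nonempty ordered monomials in it. By the
Poincar\'e--Birkhoff--Witt theorem, $U(F)=U(K)\otimes(\kf\oplus C)$, and $\pi$
is injective on $\kf\oplus C$. If $N$ is the augmentation ideal of $U(K)$, it
follows that
\[
J_4=N\,U(F),\qquad I_4=N\oplus U(K)C,\qquad J_4I_4=NI_4=N^2\oplus NC .
\]
So the element $x-1$ of $N$ lies in $J_4I_4$ if and only if it lies in $N^2$.
Since $N/N^2=\mathfrak k/[\mathfrak k,\mathfrak k]$, this means that
$\log x\in[\mathfrak k,\mathfrak k]$.
\end{proof}

\begin{prop}
An element $x\in K$ lies in $[K,K]$ if and only if $\chi_\alpha(x)=0$.
\label{kernel}
\end{prop}

\begin{proof}
Write $x-1=u_1\log\alpha+u_2\log\beta+u_3\log h$, and put $r_s=\pi(u_s)$.
By \eqref{log} and the equality $\pi(x)=1$,
\begin{equation}
\chi_\alpha(x)=r_1a_1\one,\qquad \chi_\beta(x)=r_2b_1\one,\qquad
r_1a_1+r_2b_1+r_3(a_0-b_0)=0 .
\label{gradient}
\end{equation}
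By Proposition~\ref{magnus}, $x\in[K,K]$ means that $r_1=r_2=r_3=0$. This
implies $\chi_\alpha(x)=0$.

Conversely, let $\chi_\alpha(x)=0$. For words $u,u'$ we have
$(u\otimes u')a_1\one=ue_1\otimes u'_Y$, so $r_1\in Rb_0$. Let $\partial$ be the
ordinary derivation of $R$ with
\[
\partial a_0=\partial b_0=1,\qquad \partial a_1=\partial b_1=0 .
\]
It kills $a_1$, $b_1$ and $a_0-b_0$, and therefore kills $r_1$. If $r_1\ne0$,
write $r_1=rb_0^m$ with $m\ge1$ maximal. Then
$0=\partial r_1=((\partial r)b_0+mr)b_0^{m-1}$, so $r\in Rb_0$, which
contradicts maximality. Thus $r_1=0$.

Next, $\chi_\beta(x)=(x-1)\one-\chi_\alpha(x)=0$. The same argument, with the
tensor factors exchanged, gives $r_2=0$. Then $r_3=0$ by \eqref{gradient}.
\end{proof}

\section{Harmonic coproduct}

\subsection{Definition}

The harmonic coproduct is an algebra homomorphism
$\Delta_*\colon W\to W\otimes W$. In the de Rham realization \cite{Rac}, it is
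given on the free topological generators $y_n=-e_0^{n-1}e_1$, $n\ge1$, by
\begin{equation}
\Delta_*(y_n)=\sum_{i=0}^n y_i\otimes y_{n-i},\qquad y_0=1 .
\label{copDR}
\end{equation}
In the Betti realization \cite{EF1}, one uses the free topological generators
$Y_n=X_0^n(X_1-1)$, $n\ge0$, in the sense that their linear combinations
$(X_0-1)^n(X_1-1)$ freely generate $W$. The coproduct is determined by
\begin{equation}
\begin{aligned}
\Delta_*(Y_0)&=X_1\otimes X_1-1,\\
\Delta_*(Y_n)&=Y_n\otimes1+1\otimes Y_n-\sum_{0<i<n}Y_i\otimes Y_{n-i}
\qquad(n\ge1).
\end{aligned}
\label{copB}
\end{equation}

\subsection{The coproduct as an action}

The next proof is the only one that treats the two realizations separately.

\begin{prop}
Let $D\in Z$ satisfy $D(\alpha)=0$ and $D(\beta)=(\beta-1)v$, where $v\in V$.
For $w\in W$, the derivative $D'=w(X_{51},X_{12})D$ satisfies
\[
D'(\alpha)=0,\qquad D'(\beta)=(\beta-1)\,\Delta_*(w)\,v .
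\]
\label{harmonic}
\end{prop}

\begin{proof}
The first equality follows from \eqref{commute} and rule (a). The elements $w$
for which the proposition holds for all $D$ and $v$ form a closed subalgebra.
So it suffices to check the second equality on generators.

\emph{De Rham realization.} We use the logarithmic form \eqref{log} of the
statement, so that $D(e_{34})=0$ and $D(e_{45})=b_1v$. Put
$D_n=e_{51}^ne_{12}D$ and $\eta=\log h=e_{45}+e_{14}$. Then
\[
D_0(e_{45})=(a_1+b_1)b_1v,\qquad
D_0(e_{14})=e_{14}\,D(e_{34}+e_{45})=(a_0-b_0-b_1)b_1v .
\]
The first formula is rule (a). For the second, write
$e_{12}=e_{35}+(e_{34}+e_{45})$. The term $e_{35}$ contributes nothing by
\eqref{relDR} and rule (a), since $\pi(e_{35})=0$, and rule (b) applies to the
other term. Adding the two formulas and using rule (a) for $e_{51}$, we get
\[
D_n(\eta)=(a_0+a_1-b_0)b_0^nb_1v .
\]
Since $e_{51}=e_{23}-\eta$, rules (a) and (b) give
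\[
D_{n+1}(e_{45})=a_0D_n(e_{45})-b_1D_n(\eta).
\]
Therefore $D_n(e_{45})=b_1T_nv$, where $T_n\in R$ is defined by
\[
T_0=a_1+b_1,\qquad T_{n+1}=a_0T_n-(a_0+a_1-b_0)b_0^nb_1 .
\]
By induction and \eqref{copDR},
\[
T_n=a_0^na_1+b_0^nb_1-\sum_{i+j=n-1}a_0^ia_1\,b_0^jb_1=\Delta_*(e_0^ne_1).
\]

\emph{Betti realization.} Put $D_n=X_{51}^n(X_{12}-1)D$ and
$q=D(\beta)=(B_1-1)v$. The same rules, applied to $X_{12}=X_{35}\alpha\beta$
and \eqref{relB}, give
\begin{gather*}
D_0(\beta)=(A_1B_1-1)q,\\
D_0(X_{14})=(X_{14}-1)D(\alpha\beta)=(B_1^{-1}A_0B_0^{-1}-1)A_1q .
\end{gather*}
As $h=\beta X_{14}$, we get
\[
D_n(h)=B_0^n\bigl(D_0(\beta)+B_1D_0(X_{14})\bigr)=(A_0A_1-B_0)B_0^{n-1}q .
\]
Since $X_{51}=X_{23}h^{-1}$ and $D_n(h^{-1})=-A_0^{-1}B_0D_n(h)$, rules (a) and
(b) give
\[
D_{n+1}(\beta)=A_0D_n(\beta)-(B_1-1)B_0D_n(h).
\]
Therefore $D_n(\beta)=(B_1-1)T_nv$, where now
\[
T_0=A_1B_1-1,\qquad T_{n+1}=A_0T_n-(A_0A_1-B_0)B_0^n(B_1-1).
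\]
This gives $T_1=Y_1\otimes1+1\otimes Y_1$, and $T_n=\Delta_*(Y_n)$ follows by
induction from \eqref{copB}.
\end{proof}

\section{The two defects}

\subsection{Double shuffle defect}

Call $f\in\Pi$ \emph{balanced} if its linear part is $\nu(e_1-e_0)$ for some
$\nu\in\kf$. Then $f(X,1)=X^{-\nu}$ and $f(1,X)=X^{\nu}$. Elements without
linear terms are balanced. So are \emph{symmetric} elements, that is, those with
$f(X_1,X_0)=f(X_0,X_1)^{-1}$.

Put $f_Y^{\ab}=f_Y(A_1,B_1)$. This is the result of substituting
$e_0\mapsto a_1$ and $e_1\mapsto b_1$ in $f_Y$. A balanced element $f$ satisfies
the \emph{regularized double shuffle relations} if
\begin{equation}
f_Y^{\ab}\,\Delta_*(f_Y)=f_Y\otimes X_1^{\nu}f_Y .
\label{dsr}
\end{equation}
Under the usual normalization $\nu=0$, this is the form of the relations used in
\cite[Section~7.3]{Mar}. Proposition~\ref{racinet} shows that it agrees with
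Racinet's definition.

\subsection{Pentagon defect}

For balanced $f$, put
\begin{gather*}
P=f(X_{23},X_{12})\,f(X_{51},X_{45}),\\
Q=f(X_{34},X_{45})\,f(X_{51},X_{12})\,f(X_{23},X_{34}),
\end{gather*}
and $\kappa(f)=P^{-1}Q$. From \eqref{table} we read off
\begin{equation}
p_5(P)=p_5(Q)=f,\quad\ p_3(P)=p_3(Q)=X_1^{\nu}f,\quad\
p_4(P)=p_4(Q)=fX_0^{-\nu}.
\label{proj}
\end{equation}
In particular, $\kappa(f)\in K$.

\begin{theorem}
In either realization, every balanced $f\in\Pi$ satisfies
\begin{equation}
P\cdot\chi_\alpha(\kappa(f))
=f_Y\otimes X_1^{\nu}f_Y-f_Y^{\ab}\,\Delta_*(f_Y).
\label{formula}
\end{equation}
\label{defect}
\end{theorem}

\begin{proof}
We apply $Q$ to the equality $\chi_\alpha+\chi_\beta=d\one$ and evaluate the
three terms at $\beta$. By rule (c) and \eqref{proj},
\begin{equation}
(Q\,d\one)(\beta)=(\beta-1)\,Q\one=(\beta-1)(f_Y\otimes X_1^{\nu}f_Y).
\label{first}
\end{equation}

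The right factor of $P$ fixes $\chi_\alpha$ by Proposition~\ref{split}, and the
left factor commutes with $\beta$. So $(P\chi_\alpha)(\beta)=0$ by rule (a).
Since $Q=P\kappa(f)$ and $\kappa(f)\in F$, rules (b) and (c) give
$Q\chi_\alpha=P\chi_\alpha+d\bigl(P\cdot\chi_\alpha(\kappa(f))\bigr)$. Hence
\begin{equation}
(Q\chi_\alpha)(\beta)=(\beta-1)\,P\cdot\chi_\alpha(\kappa(f)).
\label{second}
\end{equation}

It remains to apply the three factors of $Q$ to $\chi_\beta$. The right factor
fixes $\chi_\beta$ by Proposition~\ref{split}. By the same proposition
$\log X_{51}$ kills $\chi_\beta$, so the middle factor takes $\chi_\beta$ to
$D=f_Y(X_{51},X_{12})\chi_\beta$. By Proposition~\ref{harmonic},
\[
D(\alpha)=0,\qquad D(\beta)=(\beta-1)v,\qquad\text{where } v=\Delta_*(f_Y).
\]
The left factor is $f(\alpha,\beta)\in F$. Write
$f=1+\varphi_0e_0+\varphi_1e_1$. The Leibniz rule and \eqref{log} give
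\[
D(f(\alpha,\beta))=\varphi_1(A_1,B_1)\,b_1v=(f_Y^{\ab}-1)v .
\]
So, by rule (b),
\begin{equation}
(Q\chi_\beta)(\beta)=D(\beta)+(\beta-1)D(f(\alpha,\beta))
=(\beta-1)\,f_Y^{\ab}\,\Delta_*(f_Y).
\label{third}
\end{equation}
The sum of \eqref{second} and \eqref{third} is \eqref{first}. Cancelling the
injective operator $\beta-1$ gives \eqref{formula}.
\end{proof}

\subsection{The equivalence}

The \emph{pentagon equation} is $\pen(f)=1$, where
\[
\pen(f)=f(X_{12},X_{23})f(X_{34},X_{45})f(X_{51},X_{12})
f(X_{23},X_{34})f(X_{45},X_{51}).
\]
For symmetric $f$ we have
\begin{equation}
\pen(f)=f(X_{51},X_{45})\,\kappa(f)\,f(X_{51},X_{45})^{-1}\in K .
\label{conj}
\end{equation}
Thus $\pen(f)$ is a pro-unipotent loop in the fiber of $p_3$. For any
pro-unipotent representations $E,E'$ of $\Pi$, the local system
$L=p_4^*E\otimes p_5^*E'$ has trivial monodromy along this loop. So the loop,
together with any vector of the stalk, defines a class in the first homology of
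the fiber with coefficients in $L$. The \emph{homological pentagon equation}
\cite[Section~7.2]{Mar} requires all these classes to vanish.

Explicitly, the fiber is homotopy equivalent to a bouquet of three circles.
Regard $L$ as a right module. Then the cellular chain complex of the bouquet is
\begin{equation}
L\otimes_{U(\ker p_3)}I_3\longrightarrow L,\qquad
\ell\otimes u\longmapsto\ell u,
\label{chains}
\end{equation}
in degrees $1$ and $0$. A loop $x$ with the vector $\ell$ is the chain
$\ell\otimes(x-1)$. This description applies in both realizations.

\begin{theorem}[{cf.\ \cite[Theorem~5]{Mar}}]
Let $f\in\Pi$ be symmetric. In either realization, the following are equivalent:
\begin{enumerate}
\item[(1)] $\pen(f)\in[K,K]$;
\item[(2)] $f$ satisfies the homological pentagon equation;
\item[(3)] $f$ satisfies the regularized double shuffle relations.
\end{enumerate}
Moreover, for every balanced $f$, symmetric or not, condition \textup{(3)} is
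equivalent to $\kappa(f)\in[K,K]$.
\label{main}
\end{theorem}

\begin{proof}
Since $P$ acts invertibly on $V$, Theorem~\ref{defect} shows that (3) is
equivalent to $\chi_\alpha(\kappa(f))=0$. By Proposition~\ref{kernel}, this
means $\kappa(f)\in[K,K]$. For symmetric $f$, this is (1) by \eqref{conj},
because $[K,K]$ is normal in $G$.

The complex \eqref{chains} has no term of degree $2$. So (2) says that
$\ell\otimes(\pen(f)-1)=0$ for all $L$ and $\ell$. This holds if
$\pen(f)-1\in J_3I_3$, since $J_3$ annihilates every $L$. The converse follows
by taking $E=E'=\Alg$, so that $L=R$, and $\ell=1$. By
Proposition~\ref{magnus}, (2) is therefore equivalent to (1).
\end{proof}

\begin{cor*}[\cite{Fur11}]
If $f\in\Pi$ has no linear terms and satisfies the pentagon equation, then it
satisfies the regularized double shuffle relations.
\end{cor*}

\begin{proof}
By \eqref{table}, $1=p_4(\pen(f))=f(X_1,X_0)f(X_0,X_1)$. So $f$ is symmetric,
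and Theorem~\ref{main} applies.
\end{proof}

\begin{rem}
If linear terms are allowed, the factor $X_1^\nu$ in \eqref{dsr} cannot be
omitted. The element $f=X_1X_0^{-1}$ is symmetric, and it satisfies the pentagon
equation, since $P=Q=X_{12}X_{45}X_{23}^{-1}X_{51}^{-1}$. Here $f_Y=X_1$, and
the left side of \eqref{dsr} is $X_1\otimes X_1^2$.
\label{linear}
\end{rem}

\section*{Appendix: Comparison of conventions}

In this appendix, $f\in\Pi$ has no linear terms and $\Delta_*$ is the de Rham
coproduct \eqref{copDR}. Let $z_n(f)$ be the coefficient of $y_n$ in $f_Y$.
Racinet's form of the relations \cite{Rac}, with the signs of \cite{Fur11}, is
\begin{equation}
\Delta_*(f_*)=f_*\otimes f_*,\qquad
f_*=\exp\Bigl(\sum_{n\ge2}\frac{(-1)^{n-1}}{n}z_n(f)\,y_1^n\Bigr)f_Y .
\label{rac}
\end{equation}

\begin{prop}
Relations \eqref{dsr} and \eqref{rac} are equivalent. Moreover, if
$B\,\Delta_*(f_Y)=f_Y\otimes f_Y$ for some $B\in\kf[[a_1,b_1]]$, then
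$B=f_Y^{\ab}$.
\label{racinet}
\end{prop}

\begin{proof}
For commuting variables $s,t$, let $\phi_{s,t}$ be the substitution
$e_0\mapsto s$, $e_1\mapsto t$. The series $\sum_{n\ge0}y_n\tau^n$ is group-like
for $\Delta_*$, and $\phi_{s,t}$ sends it to $(1-(s+t)\tau)/(1-s\tau)$. Hence
$(\phi_{0,s}\otimes\phi_{s,t})\Delta_*=\phi_{0,s+t}$. Apply
$\phi_{0,s}\otimes\phi_{s,t}$ to $B\,\Delta_*(f_Y)=f_Y\otimes f_Y$. Since
$\phi_{0,s}(f_Y)=1$, we get $B(s,t)=\phi_{s,t}(f_Y)$, which is the second
assertion. Relation \eqref{rac} provides such a $B$, so it implies \eqref{dsr}.

Conversely, assume \eqref{dsr}. The algebra retraction
$\theta\colon W\to\kf[[y_1]]$, $y_n\mapsto y_1^n/n!$, commutes with $\Delta_*$.
So $g=\theta(f_Y)$ satisfies $f_Y^{\ab}\Delta_*(g)=g\otimes g$, and therefore
$g^{-1}f_Y$ is group-like. Its coefficients thus define a character of the dual
algebra, that of quasi-symmetric functions. The words $y_1^n$ correspond to the
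elementary symmetric functions, and their coefficients form the series
$g^{-1}$. The words $y_n$ correspond to the power sums, and their coefficients
are $z_n(f)$, with $z_1(f)=0$. By Newton's identities, $g^{-1}$ is the
exponential in \eqref{rac}.
\end{proof}

The second assertion fixes the signs in $f_Y^{\ab}$. This factor is written
$f_Y(y_1\otimes1,1\otimes y_1)$ in \cite{Mar}; the two arguments must be
substituted for $-e_0$ and $-e_1$.

\begin{rem}
The realizations cannot be mixed: the Betti pentagon equation does not imply the
de Rham double shuffle relations in the coordinates $e_i=\log X_i$. By
\cite[\S5]{Drin}, there is an associator $\Phi$ over $\kf$ with parameter $1$,
and the group $\mathrm{GT}(\kf)$ acts transitively on associators with nonzero
parameter. So there is a symmetric solution $f$ of the Betti pentagon equation,
without linear terms, such that
\[
\Phi(X_0^2,X_1^2)=f(\Phi X_0\Phi^{-1},X_1)\,\Phi .
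\]
The terms of degree one in $e_1$ give $z_n(f)=(2^n-1)z_n(\Phi)$. In weight four,
the de Rham double shuffle relations imply Euler's relation $5z_4=2z_2^2$.
It holds for $\Phi$, and $z_2(\Phi)\ne0$. It therefore fails for $f$, because
$2^4-1\ne(2^2-1)^2$.
\label{mixed}
\end{rem}

\end{document}
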